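\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\Schur}{\texttt{Schur}}
\newcommand{\Reff}{\texttt{Reff}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}

\title{A One-Scale Proof of the Schur Complement Cheeger Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheeger's inequality determines the spectral gap $\lambda_G$ of a graph from its cuts, but only up to a square root. Schild showed that the square root disappears if one also allows cuts in Schur complements of the graph: the best such cut has conductance between $\lambda_G/2$ and $25600\lambda_G$.

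We give a short, elementary proof, with $36$ in place of $25600$. Earlier arguments combine estimates over all level sets of an eigenvector. We instead rescale the eigenvector by a simple extremal rule and write down one cut. Its analysis comes from testing the eigenvalue equation against two vectors, and it uses no integration, no Cauchy--Schwarz step, and no Hardy or capacitary inequality.
\end{abstract}

\section{Introduction}

The \emph{fractional conductance} of a cut in a weighted graph $G$ is its weight divided by the volume of its smaller side. Write $\phi_G$ for the least fractional conductance of a cut, and $\lambda_G$ for the spectral gap of the normalized Laplacian. The two are related by a classical theorem \cite{A86,AM85}.

\begin{theorem}[Cheeger's Inequality]
Every weighted graph $G$ satisfies $\lambda_G/2\le\phi_G\le\sqrt{2\lambda_G}$.
\end{theorem}

Schild \cite{S19} removed the square root by enlarging the family of cuts. Given disjoint vertex sets $A$ and $B$, eliminate all other vertices by a Schur complement, and measure the fractional conductance of the cut $(A,B)$ in the graph that remains. Let $\rho_G$ be the least value obtained in this way. We prove his main theorem, with a better constant.

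\begin{theorem}[Theorem 2 of \cite{S19}, where the constant is $25600$]\label{thm:main}
Every weighted graph $G$ satisfies
$$\lambda_G/2\le\rho_G\le 36\lambda_G.$$
\end{theorem}

The difficulty lies in the upper bound. Schild proves it by integrating three conditions over all thresholds, using a three-case integral estimate and Cauchy--Schwarz. Two other routes are known for the variant $\sigma_G$, in which volumes are measured in $G$ rather than in the Schur complement. Miller, Walkington and Wang \cite{MWW19} obtain $\sigma_G\le4\lambda_G$ by subdividing edges, reducing to a path, and proving Muckenhoupt's Hardy inequality there. The shortest route we know goes through Maz'ya's capacitary inequality \cite{M11}, as developed for graphs by Schlichting and Slowik \cite{SS19} and by Hua, M\"unch and Wang \cite{HMW24}. It constructs the equilibrium potential of every level set, computes their pairwise energies, and applies Cauchy--Schwarz to their integral. Neither route bounds $\rho_G$ without a further argument, because elimination can destroy volume. For instance, the two endpoints of an unweighted path of length $\ell$ have $\sigma$-value $1/\ell$ but $\rho$-value $1$.

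Our proof works at a single level. View an eigenvector $f$ as a vector of voltages, and find the level at which the voltage times the current crossing that level is largest. Rescale $f$ so that this level is $3$. For a suitable sign of $f$, the pair
$$A=\{v:f_v\ge2\},\qquad B=\{v:f_v\le1\}$$
proves the theorem. Truncating $f$ to $[1,2]$ shows that the cut is light, and truncating it to $[2,3]$ shows that enough volume survives elimination. The same inequality controls both truncations.

Several ingredients are borrowed. Truncations appear in \cite{S19} and go back to Maz'ya, and testing an equation against a truncation of its solution is standard in elliptic theory. Proposition~\ref{prop:ramp} is an energy version of the drop lemma of Kwok, Lau and Lee \cite[Lemma 1]{KLL15}, which has a PageRank predecessor in \cite{AC07}. Bounding the Schur complement volume of a set by its internal edges is Schild's idea. Hermon \cite{H23} gave a related characterization of $\lambda_G$ by hitting times, and as we recall it, his proof also singles out one level set of an eigenvector. Our contribution is the choice of scale in Proposition~\ref{prop:scale} and the use of one estimate for both the cut and the volume.

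\subsection{Effective Resistance Clustering}

Let $\Reff_G(S_1,S_2)$ be the effective resistance between $S_1$ and $S_2$ after each set is contracted to a vertex. As in \cite{S19}, the main theorem has an electrical consequence, which we derive in Appendix~\ref{app:res}.

\begin{theorem}\label{thm:res}
For every weighted graph $G$, with the maximum over disjoint nonempty sets,
$$\frac1{36\lambda_G}\le\max_{S_1,S_2}\ \Reff_G(S_1,S_2)\min(\vol_G(S_1),\vol_G(S_2))\le\frac2{\lambda_G}.$$
\end{theorem}

This statement involves only volumes in $G$, and \cite{MWW19} proves it with $4$ in place of $36$.

\subsection{Graph Partitioning}

Our proof uses an exact eigenvector. Schild also finds a good pair in near-linear time from an approximate one. That algorithm is not part of Theorem~\ref{thm:main}, but Appendix~\ref{app:alg} shows that our construction yields one too. The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:prelim}--\ref{sec:upper} and uses neither appendix.

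\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graph theory}: Throughout, $G$ is a connected, undirected, loopless graph with $m$ edges on a set $V$ of $n\ge2$ vertices. Edges have weights $c_{uv}>0$, and $c_{uv}=0$ on non-edges. Let $W=(c_{uv})$, let $d_v:=\sum_uc_{uv}$, and let $D$ be the diagonal matrix of the $d_v$. For $S\subseteq V$, define
$$\vol_G(S):=\sum_{v\in S}d_v,\qquad \inn(S):=\one_S^TW\one_S.$$
Thus $\inn(S)$ is twice the weight of the edges of $G$ inside $S$, and it is monotone in $S$. We abbreviate $\{v:f_v\ge s\}$ to $\{f\ge s\}$, and similarly for other level sets.

\medskip
\noindent\textbf{Laplacians}: The Laplacian $L:=D-W$ satisfies
$$x^TLy=\sum_{\{u,v\}}c_{uv}(x_u-x_v)(y_u-y_v).$$
We write $\En(x):=x^TLx$. The spectral gap $\lambda_G>0$ is the minimum of $\En(x)/x^TDx$ over nonzero $x$ with $x^TD\one=0$. A minimizer $f$ satisfies $Lf=\lambda_GDf$, and it takes both signs.

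For nonempty $X\subseteq V$ and $Y:=V\setminus X$, the graph $I=\Schur(G,X)$ has vertex set $X$ and Laplacian $L_I:=L[X,X]-L[X,Y]L[Y,Y]^{-1}L[Y,X]$. We denote its weights by $c^I$. We need only the following standard facts.

\begin{proposition}\label{prop:schur}
Let $A,B\subseteq V$ be disjoint and nonempty, and let $I:=\Schur(G,A\cup B)$. Then the weight of the cut $(A,B)$ in $I$ is
\begin{equation}\label{eq:dir}
c^I(A,B)=\min\{\En(h):h=1\text{ on }A,\ h=0\text{ on }B\}>0,
\end{equation}
and for $S\in\{A,B\}$,
\begin{equation}\label{eq:vol}
c^I(A,B)+\inn(S)\le\vol_I(S)\le\vol_G(S).
\end{equation}
\end{proposition}

\begin{proof}
Completing the square shows that $x^TL_Ix$ is the minimum of $\En(y)$ over all extensions $y$ of $x$ to $V$. Taking $x=\one_A$ gives \eqref{eq:dir}, with positivity because $G$ is connected. Taking $x=\one_{\{v\}}$ and extending by zero shows that the degree of $v$ in $I$ is at most $d_v$.

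The minimization can be done one coordinate at a time. Minimizing over $y_w$ deletes $w$ and adds $c_{uw}c_{vw}/d_w$ to the weight of each remaining pair $\{u,v\}$. Hence $I$ is a graph and $c^I_{uv}\ge c_{uv}$. Finally, $\vol_I(S)$ is $c^I(A,B)$ plus twice the weight of the edges of $I$ inside $S$.
\end{proof}

\noindent\textbf{Notions of fractional conductance}: For $A$, $B$ and $I$ as above, put
$$\rho_{A,B}:=\frac{c^I(A,B)}{\min(\vol_I(A),\vol_I(B))},\qquad
\sigma_{A,B}:=\frac{c^I(A,B)}{\min(\vol_G(A),\vol_G(B))}.$$
Let $\rho_G$ and $\sigma_G$ be their minima over all such pairs. By \eqref{eq:vol}, $\sigma_G\le\rho_G$.

\section{Lower bound}

Since $\sigma_G\le\rho_G$, the next lemma gives the left half of Theorem~\ref{thm:main}. The argument is the usual one, as in \cite{HMW24}.

\begin{lemma}\label{lem:lower}
$\lambda_G\le2\sigma_G$.
\end{lemma}

\begin{proof}
Fix $A$ and $B$. Let $h$ attain the minimum in \eqref{eq:dir}, and let $a$ be its degree-weighted mean. Then
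\begin{align*}
c^I(A,B)=\En(h-a\one)&\ge\lambda_G\sum_vd_v(h_v-a)^2\\
&\ge\lambda_G\left((1-a)^2\vol_G(A)+a^2\vol_G(B)\right)\\
&\ge\tfrac12\lambda_G\min(\vol_G(A),\vol_G(B)).\qedhere
\end{align*}
\end{proof}

\section{Upper bound}\label{sec:upper}

It remains to prove the right half of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:upper}
$\rho_G\le36\lambda_G$.
\end{lemma}

We obtain it from a pair of sets with two properties.

\begin{lemma}\label{lem:main}
There are disjoint nonempty sets $A,B$ and a number $U>0$ such that, with $I:=\Schur(G,A\cup B)$:
\begin{itemize}
\item (Light cut) $c^I(A,B)\le36\lambda_GU$.
\item (Heavy interiors) $\inn(B)\ge\inn(A)\ge U-36\lambda_GU$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:upper} given Lemma \ref{lem:main}]
By \eqref{eq:vol}, both sets have volume at least $c^I(A,B)+\inn(A)$ in $I$. The function $t\mapsto t/(t+\inn(A))$ is nondecreasing for $t>0$, so
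\[
\rho_{A,B}\le\frac{c^I(A,B)}{c^I(A,B)+\inn(A)}\le\frac{36\lambda_GU}{36\lambda_GU+\inn(A)}\le36\lambda_G.\qedhere
\]
\end{proof}

We now construct the sets. Start with a nonzero $f$ satisfying $Lf=\lambda_GDf$, and for $s>0$ write
$$M(s):=\sum_{v:\,f_v\ge s}d_vf_v.$$
\begin{enumerate}
\item \textbf{Sign.} Replace $f$ by $-f$ if necessary, so that $\inn(\{f>0\})\le\inn(\{f<0\})$.
\item \textbf{Scale.} The function $s\mapsto sM(s)$ attains its maximum at one of the positive coordinates of $f$. Multiply $f$ by a positive constant so that this coordinate equals $3$. (Rescaling $f$ rescales the maximizer by the same factor.)
\item \textbf{Sets.} Put $B:=\{f\le1\}$, $A:=\{f\ge2\}$, $T:=\{f\ge3\}$, and $U:=\vol_G(T)$.
\end{enumerate}
All three sets are nonempty, since $f$ takes the value $3$ and also a negative value. The scale is chosen to give the following bound.

\begin{proposition}\label{prop:scale}
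$M(1)\le36U$.
\end{proposition}

\begin{proof}
Maximality at $3$ gives $M(1)\le3M(3)$ and $M(6)\le M(3)/2$. Therefore
$$\tfrac12M(3)\le M(3)-M(6)=\sum_{v:\,3\le f_v<6}d_vf_v\le6U,$$
and $M(1)\le3M(3)\le36U$.
\end{proof}

For $s\in\{1,2\}$, define the \emph{ramp} $h_s\in[0,1]^V$ by
$$h_s(v):=\min\bigl(1,\max(0,f_v-s)\bigr).$$

\begin{proposition}\label{prop:ramp}
Both ramps satisfy $\En(h_s)\le\lambda_GM(1)$.
\end{proposition}

\begin{proof}
The ramp is a nondecreasing $1$-Lipschitz function of $f$, so on every edge
$$(h_s(u)-h_s(v))^2\le(h_s(u)-h_s(v))(f_u-f_v).$$
Sum over the edges and use the eigenvalue equation:
$$\En(h_s)\le h_s^TLf=\lambda_G\sum_vd_vf_vh_s(v)\le\lambda_GM(1).$$
The last step holds because $0\le h_s\le1$ and $h_s$ vanishes on $\{f\le1\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
By the two propositions, each ramp has $\En(h_s)\le36\lambda_GU$.

\medskip
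\noindent\textbf{Light cut.} The ramp $h_1$ is $1$ on $A$ and $0$ on $B$. By \eqref{eq:dir},
\begin{equation}\label{eq:cut}
c^I(A,B)\le\En(h_1).
\end{equation}

\noindent\textbf{Heavy interiors.} Since $\one_T\le h_2\le\one_A$ and $W$ has nonnegative entries,
\begin{equation}\label{eq:int}
\inn(A)\ge h_2^TWh_2=h_2^TDh_2-\En(h_2)\ge U-\En(h_2).
\end{equation}
Finally, the choice of sign gives $\inn(B)\ge\inn(\{f<0\})\ge\inn(\{f>0\})\ge\inn(A)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Proof of Theorem \ref{thm:res}}\label{app:res}

\begin{proof}
By the Dirichlet principle, the minimum in \eqref{eq:dir} equals $1/\Reff_G(A,B)$. The maximum in the theorem is therefore $1/\sigma_G$, and $\lambda_G/2\le\sigma_G\le\rho_G\le36\lambda_G$.
\end{proof}

\section{Approximate eigenvectors}\label{app:alg}

Without the eigenvalue equation, we try the same construction at several scales and compare them by Maz'ya's truncation argument.

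\begin{proposition}
Given $x\ne0$ with $x^TD\one=0$ and $R:=\En(x)/x^TDx$, one can find a pair with $\rho_{A,B}\le81R$ in $O(m\log n)$ operations.
\end{proposition}

A vector with $R\le2\lambda_G$ can be computed in $\tilde O(m)$ time (\cite[Theorem 8.2]{V13}, in the form quoted in \cite{S19}). This gives a pair with $\rho_{A,B}\le162\lambda_G$ in near-linear time.

\begin{proof}
Let $\alpha$ be the smallest coordinate of $x$ with $\inn(\{x>\alpha\})\le\inn(\{x\le\alpha\})$. By minimality, also $\inn(\{x<\alpha\})\le\inn(\{x\ge\alpha\})$. The positive and negative parts of $x-\alpha\one$ have total energy at most $\En(x)$ and total squared $D$-norm at least $x^TDx$. So one of them is a nonzero vector $g\ge0$ with $\En(g)\le R\,g^TDg$. It has a zero coordinate, and $\inn(\{g>0\})\le\inn(\{g=0\})$.

Let $K$ be the set of integers $k$ for which $[3^{k+1},3^{k+2})$ contains a coordinate of $g$. For $k\in K$, form the sets $A_k,B_k,T_k$ and the two ramps from $f=3^{-k}g$. Put $U_k:=\vol_G(T_k)>0$ and $J_k:=\En(h_1)+\En(h_2)$. Inequalities \eqref{eq:cut} and \eqref{eq:int} did not use the eigenvalue equation, and $\inn(B_k)\ge\inn(A_k)$. The computation in the proof of Lemma~\ref{lem:upper} thus gives $\rho_{A_k,B_k}\le J_k/U_k$.

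Up to additive constants, $3^kh_1$ and $3^kh_2$ are the truncations of $g$ to $[3^k,2\cdot3^k]$ and $[2\cdot3^k,3^{k+1}]$. These intervals have disjoint interiors, so on each edge the increments of all the truncations sum to at most $|g_u-g_v|$ in absolute value. Also, each $v$ with $g_v>0$ lies in some $T_k$ with $k\in K$ and $9^k>g_v^2/81$. Hence
$$\sum_{k\in K}9^kJ_k\le\En(g)\le R\,g^TDg\le81R\sum_{k\in K}9^kU_k,$$
and some $k\in K$ has $J_k/U_k\le81R$.

After sorting, $\alpha$ and all the $U_k$ are found by prefix sums. There are at most $2n$ ramps. Each edge contributes its full weight to the energies of a consecutive run of them, and a partial weight to at most two others. Binary search and prefix sums therefore give all the $J_k$ as well.
\end{proof}

\end{document}
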